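\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{mathabx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hp}{\mathbb{H}^+}
\newcommand{\bp}{\boxplus}
\newcommand{\br}{\boxright}
\newcommand{\cbd}{\Sigma_0(\B)}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Subordination functions and Cauchy transforms]{A short proof that operator-valued subordination functions are reciprocal Cauchy transforms}
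\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu proved that the subordination functions of operator-valued free additive convolutions and free convolution powers are the matricial reciprocal Cauchy transforms of unique operator-valued distributions. We give a short proof over an arbitrary unital $C^*$-algebra. It rests on one identity, $(b-x-y)u=\omega-x$, which follows from the definition of freeness and a geometric series. The subordination relations are obtained by taking expectations in this identity. No earlier subordination theorem is used.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Subordination in $\C$-valued probability}
Let $F_\mu$ be the reciprocal of the Cauchy transform of a probability measure $\mu$ on $\mathbb R$. By the work of Voiculescu \cite{Voi93} and Biane \cite{Biane} (see also \cite{BB}), there are analytic self-maps $\omega_1,\omega_2$ of the upper half-plane with
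$$F_{\mu\bp\nu}(z)=F_\mu(\omega_1(z))=F_\nu(\omega_2(z))=\omega_1(z)+\omega_2(z)-z.$$
These maps are themselves the reciprocal Cauchy transforms of probability measures, written $\nu\br\mu$ and $\mu\br\nu$. Lenczewski \cite{Len} named $\br$ the s-free convolution and realized it on a subspace of the free product Hilbert space. Nica extended $\br$ to tuples. Using non-crossing partitions and a Fock space model, he showed that $\nu\br\mu$ is the distribution of
\begin{equation}\label{model}
y+QxQ,
\end{equation}
where $x,y$ are free with distributions $\mu,\nu$, and $Q$ projects onto the orthogonal complement of the state vector \cite[Theorem 1.4]{Nica}.

\subsection{The operator-valued case}
Let $\B$ be a unital $C^*$-algebra and $\cbd$ the set of distributions of bounded selfadjoint $\B$-valued random variables. Now $F_\mu$ is defined on the upper half-plane of every matrix algebra $M_n(\B)$. The main result of Liu \cite{Liu} has two parts.

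\begin{itemize}
\item[(A)] For $\mu,\nu\in\cbd$ there are unique $\nu\br\mu,\ \mu\br\nu\in\cbd$ such that, at every matrix level,
\begin{equation}\label{main}
F_{\mu\bp\nu}=F_\mu\circ F_{\nu\br\mu}=F_\nu\circ F_{\mu\br\nu}=F_{\nu\br\mu}+F_{\mu\br\nu}-\mathrm{id}.
\end{equation}
\item[(B)] If $\eta:\B\to\B$ is completely positive, the subordination function of $\mu^{\bp(1+\eta)}$ with respect to $\mu$ is the reciprocal Cauchy transform of $\mu^{\uplus\eta}\br\mu^{\uplus\eta}$, where $\mu^{\uplus\eta}$ is the Boolean convolution power.
\end{itemize}

Liu proves (A) by decomposing the reduced free product of Hilbert bimodules in two ways. A tensor factorization exhibits $x+y$ as a sum of monotone independent operators, and a direct sum decomposition exhibits it as a sum of Boolean independent ones. The transform formulas for these two independences then give \eqref{main}. For (B) he quotes the subordination theorem of Anshelevich, Belinschi, Fevrier and Nica \cite{ABFN}. Jekel and Liu \cite{JL} later obtained the monotone decomposition from a general composition theorem for products of bimodules indexed by trees.

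There is also an analytic route. Belinschi, Mai and Speicher \cite{BMS}, extending \cite{Biane,Voi00}, construct the subordination functions from the additivity of the R-transform and a fixed point argument. To recognize them as reciprocal Cauchy transforms one needs a further result, such as the characterization of Williams \cite{Wil}. For convolution powers see also \cite{CJ}.

Our goal is a direct proof. We let $\omega$ be the reciprocal Cauchy transform of the selfadjoint operator \eqref{model}, so that there is nothing to prove about its domain or about positivity. We then show that, when $\im b$ is large,
\begin{equation}\label{key}
(b-x-y)\,u=\omega(b)-x,
\end{equation}
where $u-1$ is in the closed span of the alternating centered words whose last letter comes from $y$. All of \eqref{main} follows by taking expectations. The calculation works in any probability space containing $x$ and $y$. It involves no decomposition of a free product module, no other notion of independence, no cumulants or R-transforms, and no analytic fixed point theorem. It occupies Lemmas \ref{words} and \ref{factor} and Theorem \ref{thmA}.

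Several ingredients are borrowed. The operator \eqref{model} is Nica's, and our space of words is the counterpart, inside the algebra, of the subspace used by Lenczewski and Liu. Resolvent calculations with centered words go back to the proofs of the additivity of the R-transform by Haagerup \cite{Haa}, Lehner \cite{Leh} and Dykema \cite{Dyk}, which are local and do not produce a distribution. A related expansion of $\omega$ in Boolean cumulants is in \cite{LS}. Our contribution is the identity \eqref{key} for this operator and the deduction of \eqref{main} from it. The passage from (A) to (B) follows Liu, except that we prove the facts he quotes from \cite{ABFN}.

Section 2 fixes notation. Section 3 derives the known Boolean and monotone formulas needed for (B) from a Schur complement. Section 4 proves (A) and (B). The proof of \eqref{main} can be read immediately after Section 2.

\section{Preliminaries}

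\subsection{$\B$-valued freeness}
\begin{definition}
A \emph{$\B$-valued probability space} $(\A,\E)$ is a unital inclusion $\B\subset\A$ of $C^*$-algebras with a positive conditional expectation $\E:\A\to\B$. The \emph{distribution} of $x=x^*\in\A$ is the family of moments $\E[b_0xb_1\cdots xb_k]$, $b_j\in\B$, and $\cbd$ is the set of all such distributions. We put $a^\circ=a-\E[a]$ and call $a$ \emph{centered} if $\E[a]=0$.
\end{definition}

\begin{definition}
Let $x,y\in\A$ be selfadjoint, $\A_1=C^*(\B,x)$ and $\A_2=C^*(\B,y)$. A \emph{word} is a nonempty product of centered elements, its \emph{letters}, taken alternately from $\A_1$ and $\A_2$. We call $x$ and $y$ \emph{free} if every word is centered.
\end{definition}

Any $\mu,\nu\in\cbd$ are the distributions of a free pair $x,y$. The distribution of $x+y$ depends only on $\mu$ and $\nu$, and is by definition $\mu\bp\nu$ \cite{Voi85,Voi95}.

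\subsection{Hilbert $C^*$-modules}
By a \emph{Hilbert bimodule} we mean a right Hilbert $\B$-module $\hh$ with a unital $*$-homomorphism from $\B$ to the adjointable operators $L(\hh)$. We use the GNS construction \cite[Theorem 5.2]{Pas}: if $\D$ is a unital $C^*$-algebra and $\psi:\D\to\B$ is completely positive, then there are a right Hilbert $\B$-module $\hh$, a unital $*$-homomorphism $\D\to L(\hh)$ and $\zeta\in\hh$ with $\psi[d]=\langle\zeta,d\zeta\rangle$.

In particular, $\A$ acts on a Hilbert bimodule $\M$ with a vector $\xi$ such that $\E[a]=\langle\xi,a\xi\rangle$. For any such pair, expanding $\langle b\xi-\xi b,b\xi-\xi b\rangle$ gives $b\xi=\xi b$ for $b\in\B$. Hence $(L(\M),\langle\xi,\cdot\,\xi\rangle)$ is a $\B$-valued probability space. The orthogonal projection $Qm=m-\xi\langle\xi,m\rangle$ commutes with $\B$, and
\begin{equation}\label{Q}
Qa\xi=a^\circ\xi,\qquad a\in\A.
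\end{equation}

\subsection{Matricial transforms}
Write $a>0$ if $a$ is positive and invertible, and let $\Hp_n=\{b\in M_n(\B):\im b>0\}$.

\begin{notation}\label{level}
All calculations take place at an arbitrary matrix level $n$, which we suppress. Each algebra, subspace or module is replaced by the $n\times n$ matrices over it, with $\langle m,m'\rangle_{ij}=\sum_k\langle m_{ki},m'_{kj}\rangle$. Maps such as $\E$ and $\eta$ act entrywise, and fixed operators and vectors such as $x,Q,\xi$ are tensored with $I_n$. A statement holds \emph{for large $\im b$} if it holds on $\{b:\im b>c\}$ for some number $c>0$. By the identity theorem, analytic maps on $\Hp_n$ that agree for large $\im b$ agree everywhere.
\end{notation}

If $x=x^*$ and $\im b\geq\varepsilon>0$, then $r=(b-x)^{-1}$ exists, $\|r\|\leq1/\varepsilon$, and
\begin{equation}\label{imag}
-\im r=r^*(\im b)r=r(\im b)r^*.
\end{equation}
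So if $x$ has distribution $\mu$, the maps
$$G_\mu(b)=\E[(b-x)^{-1}],\qquad F_\mu(b)=G_\mu(b)^{-1},\qquad h_\mu(b)=F_\mu(b)-b$$
are analytic on $\Hp_n$, and $F_\mu(\Hp_n)\subset\Hp_n$.

For large $\im b$ we have $G_\mu(b)=C_\mu(b^{-1})$, where $C_\mu(z)=\sum_{k\geq0}\E[z(xz)^k]$ is analytic near $0$ and $C_\mu'(0)=\mathrm{id}$. We recall three standard consequences.

\begin{itemize}
\item[(F1)] For large $c$, the map $G_\mu$ sends $\{\im b>c\}$ injectively onto an open subset of the ball of radius $1/c$ about $0$. This is the inverse function theorem.
\item[(F2)] The maps $G_\mu$, at all levels together, determine $\mu$. Indeed they determine $C_\mu$ near $0$. If $z\in M_{k+2}(\B)$ has small entries $b_0,\dots,b_k$ on the superdiagonal and zeros elsewhere, the upper right entry of $C_\mu(z)$ is $\E[b_0xb_1\cdots xb_k]$.
\item[(F3)] The R-transform is the analytic germ at $0$ defined by $C_\mu^{\langle-1\rangle}(g)=(1+gR_\mu(g))^{-1}g$; see \cite[Proposition 4.1]{Dyk}. It determines $\mu$ by (F2). Taking $g=G_\mu(b)$ gives $R_\mu(G_\mu(b))=-h_\mu(b)$ for large $\im b$.
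\end{itemize}

\section{Boolean and monotone convolutions}
The results of this section are known \cite{Popa,PV,ABFN,Liu}. We include proofs to keep the paper self-contained.

Let $\hh$ be a Hilbert bimodule, $p=p^*\in\B$, $\zeta\in\hh$ and $t=t^*\in L(\hh)$. Define $v:\B\to\hh$ by $vb=\zeta b$, and put $\psi[d]=\langle\zeta,d\zeta\rangle=v^*dv$ for $d\in L(\hh)$. Consider
\begin{equation}\label{block}
X=\begin{pmatrix}p&v^*\\ v&t\end{pmatrix}\in L(\B\oplus\hh),
\end{equation}
with the upper left corner as expectation. The decomposition $\M=\xi\B\oplus Q\M$ shows that every $\mu\in\cbd$ is the distribution of such an $X$.

\begin{lemma}\label{schur}
If $X$ has distribution $\mu$, then $h_\mu(b)=-p-\psi[(b-t)^{-1}]$ on $\Hp_n$. In particular, $\im F_\mu(b)\geq\im b$.
\end{lemma}
\begin{proof}
Both $b-X$ and $b-t$ are invertible. So the upper left corner of $(b-X)^{-1}$ is the inverse of the Schur complement $b-p-v^*(b-t)^{-1}v$. The inequality follows from \eqref{imag}.
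\end{proof}

The Boolean cumulants $\beta^{[k]}$ of a variable $x$ with distribution $\mu$ are defined by the recursion
$$\E[xb_1\cdots xb_k]=\sum_{j=1}^k\beta^{[j]}(b_1,\dots,b_{j-1})\,b_j\,\E[xb_{j+1}\cdots xb_k].$$
The Boolean power $\mu^{\uplus\eta}$ is the distribution with Boolean cumulants $\eta\circ\beta^{[k]}$.

\begin{proposition}\label{boolpower}
If $\mu\in\cbd$ and $\eta:\B\to\B$ is completely positive, then $\mu^{\uplus\eta}\in\cbd$ and $h_{\mu^{\uplus\eta}}=\eta\circ h_\mu$.
\end{proposition}
\begin{proof}
Multiply out $Xb_1\cdots Xb_k$ and sort the terms of its corner by their first return to the summand $\B$. This gives $\beta^{[1]}=p$ and $\beta^{[k]}(b_1,\dots,b_{k-1})=\psi[b_1tb_2\cdots tb_{k-1}]$ for $k\geq2$. The GNS construction for $\eta\circ\psi$ yields an operator \eqref{block} in which $p$ and $\psi$ are replaced by $\eta(p)$ and $\eta\circ\psi$. Its distribution is therefore $\mu^{\uplus\eta}$, and Lemma \ref{schur} gives the formula.
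\end{proof}

For $j=1,2$, let $X_j$ be an operator \eqref{block} on $\M_j=\B\oplus\hh_j$ with distribution $\mu_j$. The Boolean convolution $\mu_1\uplus\mu_2$ is the distribution of the operator \eqref{block} built from $p_1+p_2$, $\zeta_1\oplus\zeta_2$ and $t_1\oplus t_2$. The monotone convolution $\mu_1\rhd\mu_2$ is the distribution, at the vector $1\in\B\subset\M_1$, of
$$\begin{pmatrix}X_1+p_2&v_2^*\otimes1\\ v_2\otimes1&t_2\otimes1\end{pmatrix}\quad\text{on}\quad\M_1\oplus(\hh_2\otimes_\B\M_1).$$
These are the usual models, as in \cite[Section 3]{Liu}, written in block form.

\begin{proposition}\label{boolmono}
We have $h_{\mu_1\uplus\mu_2}=h_{\mu_1}+h_{\mu_2}$ and $F_{\mu_1\rhd\mu_2}=F_{\mu_1}\circ F_{\mu_2}$.
\end{proposition}
\begin{proof}
The first formula is immediate from Lemma \ref{schur}. For the second, the Schur complement on $\M_1$ is $b-X_1-p_2-\psi_2[(b-t_2)^{-1}]=F_{\mu_2}(b)-X_1$. Invert it and take the expectation.
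\end{proof}

\section{Subordination convolution}

\subsection{Free additive convolution}
Let $x,y\in(\A,\E)$ be free selfadjoint elements with distributions $\mu,\nu$, and let $\M,\xi,Q$ be as in Section 2.2.

\begin{definition}\label{defsub}
We denote by $\nu\br\mu$ and $\mu\br\nu$ the distributions of the selfadjoint operators $y+QxQ$ and $x+QyQ$, respectively, in $(L(\M),\langle\xi,\cdot\,\xi\rangle)$.
\end{definition}

Both belong to $\cbd$ by construction. Theorem \ref{thmA} will show that they depend only on $\mu$ and $\nu$.

Let $\N\subset\A$ be the norm-closed span of the words whose last letter is taken from $\A_2$. Freeness enters only through the next lemma.

\begin{lemma}\label{words}
We have $\A_1\N\subset\N$, $\A_2(\B+\N)\subset\B+\N$ and $\E[\N\A_1]=0$.
\end{lemma}
\begin{proof}
Let $w$ be a word ending in $\A_2$, and let $a\in\A_i$. If the first letter of $w$ is taken from $\A_i$, absorb it into $a$. In either case we get $aw=cw'$, where $c\in\A_i$ and $w'$ is the product of the remaining letters. Then
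$$aw=c^\circ w'+\E[c]w'.$$
Both terms are words ending in $\A_2$, unless no letters remain. That can only happen when $i=2$, and then $aw\in\A_2\subset\B+\N$. Since also $\A_2\B=\A_2$, the two inclusions follow. Finally, if $a\in\A_1$, then $wa=wa^\circ+w\E[a]$ is a sum of two words, so it is centered.
\end{proof}

These three properties and \eqref{Q} pass to matrices entry by entry, so Notation \ref{level} applies to them.

\begin{lemma}\label{factor}
Let $\im b>2\|x\|+\|y\|$ and $\omega=F_{\nu\br\mu}(b)$. There is $u\in1+\N$ with
$$(b-x-y)u=\omega-x.$$
\end{lemma}
\begin{proof}
Put $Z=y+QxQ$. By Lemma \ref{words}, the formula
$$Ta=ya+xa^\circ$$
defines an operator on the Banach space $\B+\N=\{a\in\A:a^\circ\in\N\}$, and $\|T\|\leq2\|x\|+\|y\|$. For $a$ in this space, $xa^\circ\in\N$ is centered, so \eqref{Q} gives $Za\xi=(Ta)\xi$.

Since $\|b^{-1}\|\|T\|<1$, the series $u=\sum_{k\geq0}(b^{-1}T)^k(b^{-1}\omega)$ converges in $\B+\N$ and solves $bu-Tu=\omega$. Hence $(b-Z)u\xi=\xi\omega$, and
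$$\E[u]=\langle\xi,u\xi\rangle=\langle\xi,(b-Z)^{-1}\xi\rangle\,\omega=1.$$
Thus $u\in1+\N$, and the equation $bu-Tu=\omega$ reads $bu-yu-x(u-1)=\omega$.
\end{proof}

\begin{theorem}\label{thmA}
Let $\mu,\nu\in\cbd$. For every $n$ and every $b\in\Hp_n$,
$$F_{\mu\bp\nu}(b)=F_\mu(F_{\nu\br\mu}(b))=F_\nu(F_{\mu\br\nu}(b))=F_{\nu\br\mu}(b)+F_{\mu\br\nu}(b)-b.$$
Moreover, $F_{\nu\br\mu}$ is the only analytic map $\omega:\Hp_n\to\Hp_n$ with $\im\omega(b)\geq\im b$ and $F_{\mu\bp\nu}=F_\mu\circ\omega$, and $\nu\br\mu$ is the only $\sigma\in\cbd$ with $F_{\mu\bp\nu}=F_\mu\circ F_\sigma$ at all levels. The same holds with $\mu$ and $\nu$ exchanged.
\end{theorem}
\begin{proof}
All four expressions are analytic on $\Hp_n$, so we may take $\im b$ large. Put $r=(b-x-y)^{-1}$, $\omega_1=F_{\nu\br\mu}(b)$ and $\omega_2=F_{\mu\br\nu}(b)$. Lemma \ref{factor} gives $u\in1+\N$ with
$$r=u(\omega_1-x)^{-1},\qquad r(\omega_1-x)=u.$$
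Apply $\E$ to both equations. Since $(\omega_1-x)^{-1}\in\A_1$ and $\E[\N\A_1]=0$, we get
$$\E[r]=G_\mu(\omega_1),\qquad \E[r(\omega_1-x)]=1.$$
By symmetry, $\E[r]=G_\nu(\omega_2)$ and $\E[r(\omega_2-y)]=1$. Therefore
$$\E[r](\omega_1+\omega_2-b)=\E[r(\omega_1-x)]+\E[r(\omega_2-y)]-\E[r(b-x-y)]=1.$$
As $\E[r]=G_{\mu\bp\nu}(b)$, the identities are proved.

By (F1), two maps $\omega$ with the stated properties agree for large $\im b$, hence everywhere. Every $F_\sigma$ satisfies $\im F_\sigma(b)\geq\im b$ by Lemma \ref{schur}, so the uniqueness of $\sigma$ follows from (F2).
\end{proof}

Proposition \ref{boolmono} and (F2) turn the theorem into an identity between distributions.

\begin{corollary}
For $\mu,\nu\in\cbd$,
$$\mu\bp\nu=\mu\rhd(\nu\br\mu)=\nu\rhd(\mu\br\nu)=(\nu\br\mu)\uplus(\mu\br\nu).$$
\end{corollary}

\begin{remark}
Definition \ref{defsub} agrees with the one in \cite{Liu}. There $\M$ is the reduced free product, and $\mu\br\nu$ is the distribution of $P_1x+P_2y$. Here $P_2$ projects onto the tensors whose last factor comes from the module of $x$, and $P_1=P_2+(1-Q)$. Since $P_1$ commutes with $x$ and $P_2=QP_1$ commutes with $y$, we have
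$$P_1x+P_2y=P_1(x+QyQ)=(x+QyQ)P_1.$$
As $P_1$ commutes with $\B$ and fixes $\xi$, the two distributions coincide.
\end{remark}

\begin{remark}
Tuples are covered as in \cite{Liu}. If $(x_1,\dots,x_k)$ is free from $(y_1,\dots,y_k)$, apply Theorem \ref{thmA} over $M_k(\B)$ to the diagonal matrices with these entries. The operator \eqref{model} is then diagonal, with entries $y_j+Qx_jQ$.
\end{remark}

\subsection{Free convolution powers}
For a linear map $\alpha:\B\to\B$, the power $\mu^{\bp\alpha}$ is specified by $R_{\mu^{\bp\alpha}}=\alpha\circ R_\mu$ at all levels. In \cite{Liu} its subordination function is described, following \cite{ABFN}, as the unique solution of a fixed point equation. We first prove this uniqueness, by a Schwarz--Pick estimate of a familiar kind (compare \cite{Bel}).

\begin{lemma}\label{unique}
For $\rho\in\cbd$ and $b\in\Hp_n$, the equation $w=b+h_\rho(w)$ has at most one solution $w\in\Hp_n$.
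\end{lemma}
\begin{proof}
By Lemma \ref{schur}, we may write $h_\rho(w)=-p-\langle\zeta,(w-t)^{-1}\zeta\rangle$. Given solutions $w_1,w_2$, put $r_j=(w_j-t)^{-1}$, $s_j=(\im w_j)^{1/2}$, and
$$m_1=s_1r_1^*\zeta s_1^{-1},\qquad m_2=s_2r_2\zeta s_2^{-1},\qquad d=s_1^{-1}(w_1-w_2)s_2^{-1}.$$
By \eqref{imag}, the imaginary part of the equation for $w_j$ says that
$$\langle m_j,m_j\rangle=1-s_j^{-1}(\im b)s_j^{-1}.$$
Hence $\|m_j\|<1$. Subtracting the two equations gives
$$w_1-w_2=\langle\zeta,r_1(w_1-w_2)r_2\zeta\rangle,$$
that is, $d=\langle m_1,dm_2\rangle$. So $\|d\|\leq\|m_1\|\|m_2\|\|d\|$, which forces $d=0$.
\end{proof}

\begin{theorem}\label{thmB}
Let $\mu\in\cbd$, let $\eta:\B\to\B$ be completely positive, and put $\alpha=1+\eta$. Then $\mu^{\bp\alpha}$ and $\sigma=\mu^{\uplus\eta}\br\mu^{\uplus\eta}$ belong to $\cbd$, and $\sigma$ is the only element of $\cbd$ with
$$F_{\mu^{\bp\alpha}}=F_\mu\circ F_\sigma$$
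at all levels. For every $n$ and $b\in\Hp_n$, the element $F_\sigma(b)$ is the unique solution $w\in\Hp_n$ of
\begin{equation}\label{fixed}
w=b+\eta(h_\mu(w)).
\end{equation}
\end{theorem}
\begin{proof}
By Proposition \ref{boolpower}, $\rho=\mu^{\uplus\eta}$ lies in $\cbd$ and $h_\rho=\eta\circ h_\mu$. So $\sigma\in\cbd$. Put $w=F_\sigma(b)$. Theorem \ref{thmA} for the pair $\rho,\rho$ gives $F_\rho(w)=2w-b$, which is \eqref{fixed}. By Lemma \ref{unique} there is no other solution.

Let $\tau=\mu\rhd\sigma\in\cbd$, so that $F_\tau=F_\mu\circ F_\sigma$, and put $g=G_\tau(b)=G_\mu(w)$. If $\im b$ is large, so is $\im w\geq\im b$. Then (F3) and \eqref{fixed} give
$$R_\tau(g)=b-F_\mu(w)=(b-w)-h_\mu(w)=-\alpha(h_\mu(w))=\alpha(R_\mu(g)).$$
By (F1), these $g$ fill a nonempty open subset of any given ball about $0$. Hence $R_\tau=\alpha\circ R_\mu$, that is, $\tau=\mu^{\bp\alpha}$. The uniqueness of $\sigma$ follows from (F1) and (F2), as in Theorem \ref{thmA}.
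\end{proof}

\end{document}
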